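\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\V}{\mathcal{V}}

\title{Punctual noncommutative Hilbert schemes by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract} We give a short proof of Reineke's theorem on the motives, affine pavings, small resolutions and intersection homology of punctual noncommutative Hilbert schemes. It rests on a decomposition of punctual Quot schemes into two pieces and on a tower of projective bundles.\end{abstract}
\maketitle
\parindent0pt

\section{Introduction}\label{intro}

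The left ideals of codimension $d$ in $\C\langle\langle x_1,\ldots,x_m\rangle\rangle$ form a projective variety, the punctual noncommutative Hilbert scheme. It occurs among the fibres of generic Brauer-Severi schemes studied in \cite{LS}. In \cite{Re}, Reineke proved that it has an affine paving and a small resolution, and computed its motive and its intersection homology.\\[1ex]
The proof in \cite{Re} works with tuples of matrices up to conjugation. The motive is obtained from a Harder-Narasimhan type stratification and a formula of \cite{GR} for motives of nullcones. The paving is obtained from the tree-indexed cells of \cite{R}, by guessing their punctual parts and checking the guess against the motive. The Betti numbers of the resolution require a second stratification, Schubert cells and the $q$-binomial theorem. The proof below works directly with submodules and uses none of these ingredients.\\[1ex]
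After collecting elementary facts in Section \ref{rec}, we pass in Section \ref{def} from ideals to submodules of free modules of any rank. The resulting Quot scheme is the union of a smaller Quot scheme and a vector bundle over another one. This single observation gives both the functional equation for the motives (Section \ref{motive}) and the paving (Section \ref{paving}). These Quot schemes are instances of the nilpotent framed quiver moduli of \cite{ER}. The decomposition is a geometric form of the usual recursion for $m$-ary forests, which index the cells in \cite{ER,R}: either the first tree is empty, or its root can be removed. Splitting off free summands is also a familiar device for Quot schemes of curves \cite{Bi}.\\[1ex]
In Section \ref{resolution} we describe Reineke's resolution by chains of ideals. It is then visibly a tower of projective bundles, which accounts for the product formula below. Such towers are known for related nested Hilbert schemes: see \cite[Proposition 13.1]{OR} for a close variant with two noncommuting operators, and also \cite{BM,GNR}. In Section \ref{small} we follow \cite{Re} in deducing smallness from the dimension of a fibre product. We bound this dimension by induction along the tower, so that no group quotients are needed.\\[1ex]
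Together, these steps prove the main theorem of \cite{Re} in full:

\begin{theorem}[Reineke]\label{main} For $m\geq 1$ and $d\geq 0$, the variety ${}^0{\rm Hilb}^{(m)}(\C^d)$ of left ideals of codimension $d$ in $\C\langle\langle x_1,\ldots,x_m\rangle\rangle$ has the following properties.
\begin{enumerate}
\item It is projective and irreducible of dimension $(m-1)d(d-1)/2$.
\item It has an affine paving and a small resolution of singularities.
\item The series
$${}^0F^{(m)}(t)=\sum_{d\geq 0}\LL^{-(m-1)d(d-1)/2}\,[{}^0{\rm Hilb}^{(m)}(\C^d)]\,t^d$$
is the only solution in $1+tK_0({\rm Var}_\C)[\LL^{-1}][[t]]$ of
\begin{equation}\label{fe} F(t)=1+t\prod_{k=1}^mF(\LL^{1-k}t).\end{equation}
\item Its rational intersection homology satisfies
$$\sum_i\dim{\rm IH}^i({}^0{\rm Hilb}^{(m)}(\C^d),\mathbb{Q})\,q^{i/2}=\prod_{i=0}^{d-1}\frac{q^{(m-1)i+1}-1}{q-1}.$$
\end{enumerate}
\end{theorem}

Beyond textbook facts on Grassmannians, projective bundles and fibre dimensions, the only result we quote is that a small resolution computes intersection homology \cite{GM}.

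\section{Recollections on noncommutative power series}\label{rec}

Let $A=\C\langle\langle x_1,\ldots,x_m\rangle\rangle$, and let $\mm$ be the ideal of series without constant term. Modules are left modules. Every series outside $\mm$ is invertible, so $\mm$ is the only maximal left ideal and $A/\mm=\C$ is the only simple module. A module of dimension $d$ therefore has a composition series with one-dimensional factors, and is annihilated by $\mm^d$.\\[1ex]
Sorting monomials by their last, respectively first, letter gives
\begin{equation}\label{free}\mm=\bigoplus_{k=1}^mAx_k=\bigoplus_{k=1}^mx_kA.\end{equation}
In particular, $\mm$ is a free module of rank $m$, and $\mm^d$ consists of the series without terms of degree less than $d$. For a left ideal $I$ of codimension $i$, the second decomposition gives $\mm I=\bigoplus_kx_kI$, which has codimension $mi$ in $\mm$ and thus $mi+1$ in $A$. Hence
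\begin{equation}\label{schreier}\dim I/\mm I=(m-1)i+1.\end{equation}
This is a version of the Schreier-Lewin formula \cite{Le}.\\[1ex]
Varieties are complex and reduced, but may be reducible or empty, with $\dim\emptyset=-\infty$. We write $[X]$ for the class of $X$ in the Grothendieck ring $K_0({\rm Var}_\C)$, and $\LL=[\mathbb{A}^1]$. The kernel and the image of a constant rank map of vector bundles on a variety are subbundles. All maps to Grassmannians below arise in this way, and so are morphisms. Finally, we abbreviate
$$n_d=(m-1)d(d-1)/2,\quad\mbox{so that}\quad n_d=n_{d-1}+(m-1)(d-1).$$

\section{Definition and decomposition of punctual Quot schemes}\label{def}

Let $M$ be a free $A$-module of finite rank. Every submodule of codimension $d$ contains $\mm^dM$. These submodules thus correspond to the subspaces of codimension $d$ in the finite-dimensional space $M/\mm^dM$ which are stable under $x_1,\ldots,x_m$, and they form a closed subvariety of a Grassmannian. Replacing $\mm^dM$ by a smaller submodule of finite codimension only embeds this Grassmannian into a larger one, and yields the same variety.

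\begin{definition} We denote the projective variety of submodules $N\subset M$ of codimension $d$ by $Q_d(M)$, and put
$$Q_{r,d}=Q_d(A^r),\qquad H_d=Q_{1,d}={}^0{\rm Hilb}^{(m)}(\C^d).$$
The tautological bundle $\V_{r,d}$ on $Q_{r,d}$ is the vector bundle of rank $d$ with fibres $A^r/N$.
\end{definition}

In \cite[Section 3]{Re}, the variety $H_d$ is also presented as the quotient by ${\rm GL}_d(\C)$ of the variety of simultaneously nilpotent $m$-tuples of matrices with a cyclic vector. The annihilator of the vector defines a morphism from this quotient to $H_d$, and writing the $x_k$ and the section $1$ in local frames of $\V_{1,d}$ defines its inverse. We will not use this presentation.\\[1ex]
Clearly $Q_{r,0}$ is a point, and $Q_{0,d}$ is empty for $d>0$. All other cases are built from these as follows.

\begin{proposition}\label{dec} For $r,d\geq 1$, there is a closed subvariety $C\subset Q_{r,d}$, with open complement $U$, such that:
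\begin{enumerate}
\item $C\simeq Q_{r+m-1,d-1}$, and $\V_{r,d}|_C\simeq\V_{r+m-1,d-1}\oplus\mathcal{O}_C$;
\item $U$ is isomorphic to the total space of $\V_{r-1,d}$, and $\V_{r,d}|_U$ is isomorphic to the pullback of $\V_{r-1,d}$ along the projection $U\rightarrow Q_{r-1,d}$.
\end{enumerate}
\end{proposition}

\begin{proof} Write $M=A^r=Ae\oplus E$, with $e$ the first basis vector and $E=A^{r-1}$. The submodule $M'=\mm e\oplus E$ has codimension one, and is free of rank $r+m-1$ by (\ref{free}). Let $C$ be defined by the closed condition $N\subset M'$. Then $C=Q_{d-1}(M')$, and $M/N=M'/N\oplus\C e$ for $N\in C$. This proves the first claim.\\[1ex]
We have $N\in U$ if and only if the image of $N$ in $M/E=A$ is not contained in $\mm$, and thus is all of $A$. Equivalently, the map $E\rightarrow M/N$ is onto, that is, it induces an isomorphism
$$E/(N\cap E)\simeq M/N.$$
So $N\mapsto N\cap E$ is a morphism $U\rightarrow Q_d(E)$ which pulls back $\V_{r-1,d}$ to $\V_{r,d}|_U$, and the class of $e$ in $M/N$ lifts it to the total space of $\V_{r-1,d}$. The inverse of this lift sends a pair $N'\in Q_d(E)$, $v\in E/N'$ to the kernel of the surjection
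$$M\rightarrow E/N',\qquad ae+y\mapsto av+(y+N')\qquad(a\in A,\ y\in E).$$
This proves the second claim.
\end{proof}

\section{Calculation of motives}\label{motive}

Taking classes in Proposition \ref{dec} gives
\begin{equation}\label{recq}[Q_{r,d}]=\LL^d\,[Q_{r-1,d}]+[Q_{r+m-1,d-1}]\qquad(r,d\geq 1).\end{equation}
Consider the series
$$G_r(t)=\sum_{d\geq 0}\LL^{-n_d-(r-1)d}\,[Q_{r,d}]\,t^d\in K_0({\rm Var}_\C)[\LL^{-1}][[t]],$$
so that $G_1={}^0F^{(m)}$. Since
$$n_d+(r-1)d=n_{d-1}+(r+m-2)(d-1)+(r-1),$$
the recursion (\ref{recq}) becomes
\begin{equation}\label{recg}G_0=1,\qquad G_r=G_{r-1}+\LL^{1-r}\,t\,G_{r+m-1}\qquad(r\geq 1).\end{equation}
These equations determine the coefficient of $t^d$ in every $G_r$, by induction on $d$ and, for fixed $d$, on $r$.\\[1ex]
Equation (\ref{fe}) has exactly one solution $F$, because it prescribes the constant term $1$ and expresses each further coefficient through the earlier ones. Substituting $\LL^{1-r}t$ for $t$ in it yields
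$$F(\LL^{1-r}t)=1+\LL^{1-r}\,t\prod_{k=r}^{r+m-1}F(\LL^{1-k}t).$$
Multiplying by $\prod_{k=1}^{r-1}F(\LL^{1-k}t)$, we see that the products $\prod_{k=1}^{r}F(\LL^{1-k}t)$ also satisfy (\ref{recg}). We have shown:

\begin{theorem}\label{thmmotive} If $F$ is the unique solution of (\ref{fe}), then $G_r(t)=\prod_{k=1}^{r}F(\LL^{1-k}t)$ for all $r\geq 0$. In particular, ${}^0F^{(m)}=F$.
\end{theorem}

\begin{example} For $m=2$, we have $H_3\simeq Q_{2,2}$. This variety is the union of $Q_{3,1}=\mathbb{P}^2$ and a rank two bundle over $H_2\simeq\mathbb{P}^1$, so $[H_3]=1+\LL+2\LL^2+\LL^3$. This agrees with the description of $H_3$ in \cite{Re} as a projective cone over $\mathbb{P}^1\times\mathbb{P}^1$.
\end{example}

\section{Construction of affine paving}\label{paving}

An affine paving of a variety $X$ is a chain of closed subvarieties $\emptyset=X_0\subset\ldots\subset X_l=X$ whose successive differences, the cells, are isomorphic to affine spaces.

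\begin{theorem}\label{thmpaving} Every $Q_{r,d}$, and in particular $H_d$, has an affine paving such that the tautological bundle is trivial on each cell.
\end{theorem}

\begin{proof} We use induction on $d$ and, for fixed $d$, on $r$. The cases $d=0$ and $r=0$ are trivial. Otherwise, write $Q_{r,d}=C\cup U$ as in Proposition \ref{dec}. The paving of $Q_{r+m-1,d-1}$ gives a paving of $C$, on whose cells $\V_{r,d}$ is trivial by the first part of the proposition. By the second part, the preimage in $U$ of a cell $S$ of $Q_{r-1,d}$ is isomorphic to $S\times\mathbb{A}^d$, and $\V_{r,d}$ is trivial on it. So the paving of $Q_{r-1,d}$ pulls back to a paving $(U_i)$ of $U$. The sets $C\cup U_i$ are closed in $Q_{r,d}$, and they extend the paving of $C$ to the required one.
\end{proof}

\section{Construction of resolution of singularities}\label{resolution}

Let $Z_d\subset H_0\times\ldots\times H_d$ be the closed subvariety of chains of left ideals
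$$I_*=(A=I_0\supset I_1\supset\ldots\supset I_d),\qquad\dim A/I_i=i,$$
and let $\pi:Z_d\rightarrow H_d$ be the projective morphism $I_*\mapsto I_d$.

\begin{proposition}\label{tower} The map $Z_{i+1}\rightarrow Z_i$ forgetting the last ideal is a projective bundle with fibre $\mathbb{P}^{(m-1)i}$. Hence $Z_d$ is smooth and irreducible of dimension $n_d$.
\end{proposition}

\begin{proof} Let $I\in H_i$. Since $A=\C\oplus\mm$ and $\mm$ annihilates one-dimensional modules, a hyperplane in $I$ is a left ideal if and only if it contains $\mm I$. The space $I/\mm I$ is the cokernel of
$$(I/\mm^{i+1})^m\rightarrow I/\mm^{i+1},\qquad(a_k)_k\mapsto\sum_kx_ka_k,$$
because $\mm^{i+1}\subset\mm I$. By (\ref{schreier}), these cokernels form a vector bundle of rank $(m-1)i+1$ on $H_i$. Thus $Z_{i+1}$ is the bundle of hyperplanes in its pullback to $Z_i$. The last claim follows since $Z_0$ is a point.
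\end{proof}

\begin{proposition}\label{res} The variety $H_d$ is irreducible of dimension $n_d$, and $\pi$ is a resolution of singularities.
\end{proposition}

\begin{proof} We may assume $d\geq 1$. The fibre $\pi^{-1}(I)$ consists of the composition series of $A/I$. So $\pi$ is surjective, and $H_d$ is irreducible. The open subset of $H_d$ where $x_1^{d-1}\notin I$ is non-empty, as it contains the two-sided ideal $(x_1^d,x_2,\ldots,x_m)$. For $I$ in this subset, $x_1$ acts on $A/I$ by a single nilpotent Jordan block, whose only invariant subspace of codimension $i$ is the image of $x_1^i$. Over this subset, the morphism $I\mapsto(I+x_1^iA)_i$ is therefore inverse to $\pi$. Thus $\pi$ is birational, and the claims follow from Proposition \ref{tower}.
\end{proof}

\section{Smallness}\label{small}

\begin{theorem}\label{thmsmall} The resolution $\pi$ is small: for every $s\geq 1$, the closed subset $Y_s=\{I\in H_d\,:\,\dim\pi^{-1}(I)\geq s\}$ satisfies $\dim Y_s+2s<n_d$.
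\end{theorem}

For $m=1$, the variety $Z_d$ is a point and there is nothing to prove, so assume $m\geq 2$. Let
$$W_d=\{(I_*,J_*)\in Z_d\times Z_d\,:\,I_d=J_d\},$$
and let $W_d^\circ\subset W_d$ be the complement of the diagonal. The fibre of $W_d^\circ\rightarrow H_d$ over $I\in Y_s$ is the complement of the diagonal in $\pi^{-1}(I)\times\pi^{-1}(I)$, and so has dimension at least $2s$. Hence $\dim Y_s+2s\leq\dim W_d^\circ$, and the theorem follows from the next lemma.

\begin{lemma} For $m\geq 2$ and $d\geq 0$, we have $\dim W_d^\circ<n_d$.
\end{lemma}

\begin{proof} The set $W_0^\circ$ is empty. Let $d\geq 1$ and assume the claim for $d-1$. As the diagonal of $W_{d-1}$ is a copy of $Z_{d-1}$, we then have $\dim W_{d-1}=n_{d-1}$.\\[1ex]
For $(I_*,J_*)\in W_d^\circ$, put $K=I_{d-1}$, and let $j$ be the largest index with $K\subset J_j$. Then $0\leq j\leq d-1$, and fixing $j$ defines a locally closed subset $W_{d,j}^\circ$. It suffices to bound the dimension of each of these.\\[1ex]
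For $i>j$, we have $I_d\subset J_i\cap K\subsetneq K$. Thus $J_i\cap K=I_d$, and $J_i+K$ has codimension $i-1$ in $A$. In particular $J_{j+1}+K=J_j$, and
$$J'_*=(J_0\supset\ldots\supset J_j=J_{j+1}+K\supset J_{j+2}+K\supset\ldots\supset J_d+K=K)$$
is a point of $Z_{d-1}$. This defines a morphism
$$\rho:W_{d,j}^\circ\rightarrow W_{d-1},\qquad(I_*,J_*)\mapsto((I_0\supset\ldots\supset I_{d-1}),J'_*).$$
A pair $(I_*,J_*)$ can be recovered from its image under $\rho$ and the single ideal $J_{j+1}$. Indeed, $I_d=J_d$, and for $i>j$ the modular law gives
$$(J_i+K)\cap J_{j+1}=J_i+(K\cap J_{j+1})=J_i+I_d=J_i.$$
So $(I_*,J_*)\mapsto J_{j+1}$ maps each fibre of $\rho$ injectively to the variety of left ideals of codimension one in $J'_j=J_j$, which is $\mathbb{P}^{(m-1)j}$ by Proposition \ref{tower}. The fibres of $\rho$ therefore have dimension at most $(m-1)j$. If $j<d-1$, this gives
$$\dim W_{d,j}^\circ\leq n_{d-1}+(m-1)j<n_d.$$
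If $j=d-1$, then $\rho$ only forgets the common last term of two different chains. Its image thus lies in $W_{d-1}^\circ$, and
$$\dim W_{d,d-1}^\circ\leq\dim W_{d-1}^\circ+(m-1)(d-1)<n_d$$
by the inductive assumption.
\end{proof}

\begin{corollary}\label{coric} For all $m\geq 1$ and $d\geq 0$, we have
$$\sum_i\dim{\rm IH}^i(H_d,\mathbb{Q})\,q^{i/2}=\prod_{i=0}^{d-1}(1+q+\ldots+q^{(m-1)i})=\prod_{i=0}^{d-1}\frac{q^{(m-1)i+1}-1}{q-1}.$$
\end{corollary}

\begin{proof} If $Z\rightarrow X$ is a small resolution of an irreducible complex projective variety, then ${\rm IH}^i(X,\mathbb{Q})\simeq{\rm H}^i(Z,\mathbb{Q})$ for all $i$ by \cite[Section 6.2]{GM}. We apply this to $\pi$. By Proposition \ref{tower} and the projective bundle formula, the Poincar\'e polynomial of $Z_d$ is the product of those of the $\mathbb{P}^{(m-1)i}$ for $0\leq i<d$.
\end{proof}

This completes the proof of Theorem \ref{main}. The variety $H_d$ is projective by construction, and the rest of part (1) is Proposition \ref{res}. Part (2) consists of Theorems \ref{thmpaving} and \ref{thmsmall}, part (3) is Theorem \ref{thmmotive}, and part (4) is Corollary \ref{coric}.

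\begin{thebibliography}{99}
\bibitem{BM} G.~B\'erczi, F.~Minddal, \emph{Virtual invariants from the non-associative Hilbert scheme}, arXiv:2512.11538.
\bibitem{Bi} E.~Bifet, \emph{Sur les points fixes du sch\'ema ${\rm Quot}_{\mathcal{O}_X^r/X/k}$ sous l'action du tore $\mathbf{G}^r_{m,k}$}, C. R. Acad. Sci. Paris S\'er. I Math. 309 (1989), 609--612.
\bibitem{ER} J.~Engel, M.~Reineke, \emph{Smooth models of quiver moduli}, Math. Z. 262 (2009), 817--848.
\bibitem{GM} M.~Goresky, R.~MacPherson, \emph{Intersection homology II}, Invent. Math. 72 (1983), 77--129.
\bibitem{GNR} E.~Gorsky, A.~Negu\c{t}, J.~Rasmussen, \emph{Flag Hilbert schemes, colored projectors and Khovanov-Rozansky homology}, arXiv:1608.07308.
\bibitem{GR} L.~G\"osmann, M.~Reineke, \emph{Motives of nullcones of quiver representations}, arXiv:2502.02353.
\bibitem{LS} L.~Le Bruyn, G.~Seelinger, \emph{Fibers of generic Brauer-Severi schemes}, J. Algebra 214 (1999), 222--234.
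\bibitem{Le} J.~Lewin, \emph{Free modules over free algebras and free group algebras: the Schreier technique}, Trans. Amer. Math. Soc. 145 (1969), 455--465.
\bibitem{OR} A.~Oblomkov, L.~Rozansky, \emph{Knot homology and sheaves on the Hilbert scheme of points on the plane}, arXiv:1608.03227.
\bibitem{R} M.~Reineke, \emph{Cohomology of non-commutative Hilbert schemes}, Algebr. Represent. Theory 8 (2005), 541--561.
\bibitem{Re} M.~Reineke, \emph{Punctual noncommutative Hilbert schemes}, arXiv:2510.25940.
\end{thebibliography}

\end{document}
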